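\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic tensors and contractions by Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Song's theorem that the K\"ahler-Ricci flow contracts projective spaces with negative split normal bundle in Gromov-Hausdorff topology, and that the limit is the metric completion of the limiting K\"ahler metric. Every pointwise estimate near the exceptional locus comes from one fact: holomorphic tensors stay bounded along the flow. All codimensions and all weights of the normal bundle are treated at once.
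\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Since the work of Hamilton \cite{H} and Perelman \cite{P}, it has been expected that the Ricci flow performs its own surgeries at singular times. For a projective manifold $X$, the analytic minimal model program of Song and Tian \cite{ST2} predicts that the surgeries of the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial \omega}{\partial t}=-\ric(\omega), \qquad \omega(0)=\omega_0,
\end{equation}
are the contractions and flips of birational geometry. We write $g(t)$ for the metric of $\omega(t)$ and $d_t$ for its distance function.

Smooth convergence away from the exceptional locus goes back to Tsuji \cite{Ts} and Tian-Zhang \cite{TZ}. Gromov-Hausdorff convergence was proved by Song and Weinkove \cite{SW1, SW2} when divisors $\PP^{n-1}$ are contracted to points, and by Song and Yuan \cite{SY} for certain small contractions with Calabi symmetry. The purpose of this paper is to give a simple proof of the following theorem of Song \cite[Theorem 1.1]{So}, which allows any codimension and assumes no symmetry.

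\begin{theorem}\label{main}
Let $g(t)$, $t\in[0,T)$, be a smooth solution of (\ref{flow}) on an $n$-dimensional projective manifold $X$. Assume that
\begin{enumerate}
\item[(a)] $E\subset X$ is the union of disjoint submanifolds $E_\alpha\simeq\PP^{n_\alpha}$, $\alpha=1,\dots,k$, whose normal bundles are
$$\bigoplus_{j=1}^{n-n_\alpha}\OO_{\PP^{n_\alpha}}(-a_{\alpha,j}),\qquad a_{\alpha,j}\in\mathbb{Z}^+,\qquad \sum_j a_{\alpha,j}\le n_\alpha;$$
\item[(b)] a birational morphism $\pi:X\to Y$ onto a projective variety contracts $E$, and $\lim_{t\to T}[\omega(t)]$ is the pullback of an ample class on $Y$.
\end{enumerate}
Then
\begin{enumerate}
\item as $t\to T$, $g(t)$ tends to a K\"ahler metric $g(T)$ on $X\setminus E$, smoothly on compact subsets;
\smallskip
\item the metric completion of $(X\setminus E,g(T))$ is a compact length space $(Y,d_T)$ homeomorphic to $Y$;
\smallskip
\item $(X,g(t))\to(Y,d_T)$ in Gromov-Hausdorff topology as $t\to T$.
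\end{enumerate}
\end{theorem}

As usual, (b) means that $\pi$ sends the $E_\alpha$ to distinct points $o_\alpha$ and maps $X\setminus E$ isomorphically onto their complement. The time $T$ is finite because $K_X$ is negative on lines in $E$. The class $[\omega_0]$ is assumed rational in \cite{So}, but we will not need this.

The proof in \cite{So} first treats the case where all $a_{\alpha,j}=1$. It uses two holomorphic foliations coming from the flip of $\pi$, and proves second order estimates for the partial traces of $g(t)$ along their leaves. It then estimates the diameter of $E$ and applies the distance estimates of \cite{SW2} leaf by leaf. General weights are reached through orbifold coverings.

Much more general results are now available. Li-Zhang \cite{LZ} proved that every volume noncollapsed finite time solution has a unique Gromov-Hausdorff limit (see also \cite{ZZ}). Jian-Song \cite{JS2} proved for all finite time solutions that the limit is homeomorphic to the space determined by the limiting class. Their proof relies on the Type I bound for the scalar curvature \cite{JS1}, Perelman's entropy and reduced distance, and Bamler's heat kernel estimates.

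Our proof uses none of these tools. After the standard estimates away from $E$, it has two steps.
\begin{itemize}
\item In homogeneous coordinates on the normal bundle we write down three monomial tensors which are holomorphic across $E$. They stay bounded by the Bochner formula. This gives a scale invariant upper bound for $g(t)$ and shows that radial paths are short (Proposition \ref{pointwise}).
\smallskip
\item The potential of $g(T)$ is plurisubharmonic and constant on each $E_\alpha$, so its rescalings tend to a constant. Together with the scale invariant bound, this forces the boundaries of small tubes around $E_\alpha$ to have small diameter (Proposition \ref{link}).
\end{itemize}
No estimate of the metric on $E$ itself is needed. The second step is a compactness argument, so it does not recover the rates of convergence found in \cite{So, JS2}. These rates are not part of Theorem \ref{main}.

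Several ideas are borrowed. The maximum principle for the radial holomorphic vector field, and the idea of multiplying its norm by a second quantity to gain decay, are due to Song-Weinkove \cite{SW1}. The work closest to our first step is that of Shen \cite[Section 3]{Sh}. For the blow-up of a smooth point, Shen derived the diameter bound of \cite{SW1} from norms of holomorphic vector fields and their products alone. What we add is the use of tensor powers, which balance arbitrary weights in any codimension and make barrier functions unnecessary. The homogeneous coordinates are those of the Mumford quotients in \cite[Section 5.2]{So}. In the second step we bound the gradient of a distance function by the Laplacian of the potential, an idea of Y. Li \cite[Section 4]{Li} which Guo \cite{Gu} applied to the K\"ahler-Ricci flow.

\section{The local model}

In this section we fix one component $P\simeq\PP^m$ of $E$. Its normal bundle is $N=\bigoplus_{j=1}^l\OO_{\PP^m}(-a_j)$, where $l=n-m$ and $\sum_j a_j\le m$.

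\subsection{Homogeneous coordinates}

The total space of $N$ is the quotient of $(\CC^{m+1}\setminus\{0\})\times\CC^l$ by the free $\CC^*$-action
$$\lambda\cdot(x,y)=(\lambda x_0,\dots,\lambda x_m;\ \lambda^{-a_1}y_1,\dots,\lambda^{-a_l}y_l).$$
We write $Q(x,y)=[x,y]$ for the quotient map and identify $P$ with the zero section $\{y=0\}$. Let
$$\|y\|=\max_j|y_j|^{1/a_j},\qquad \rho=|x|\,\|y\|,\qquad B_r=\{\rho\le r\},\qquad S_r=\{\rho=r\}.$$
The function $\rho$ is well defined and continuous on $N$, and the $B_r$ form a basis of compact neighborhoods of $P$. For $s\in\CC$ we set
\begin{equation}\label{Fs}
F_s(x,y)=[x;\ s^{a_1}y_1,\dots,s^{a_l}y_l].
\end{equation}
This is holomorphic in $(s,x,y)$. It equals $[sx,y]$ if $s\neq0$, and it lies in $P$ if $s=0$. For $r>0$ we have
\begin{equation}\label{Lambda}
S_r=F_r(\Lambda),\qquad\text{where }\Lambda=\{|x|=\|y\|=1\}.
\end{equation}

\subsection{Holomorphic tensors}

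Consider the tangent vectors
$$U_i(x,y)=\frac{\partial Q}{\partial x_i},\qquad W_j(x,y)=\frac{\partial Q}{\partial y_j}\qquad\text{in } T^{1,0}_{[x,y]}N .$$
We differentiate the identity $Q(\lambda\cdot(x,y))=Q(x,y)$. The derivatives in $x_i$ and $y_j$ show that the action of $\lambda$ multiplies $U_i$ by $\lambda^{-1}$ and $W_j$ by $\lambda^{a_j}$. The derivative in $\lambda$ gives two expressions for the radial vector field on $N$,
\begin{equation}\label{euler}
V:=\sum_i x_iU_i=\sum_j a_jy_jW_j .
\end{equation}

\begin{lemma}\label{tensors}
For all indices $i,i',j,j'$, the expressions
\begin{equation}\label{three}
x_{i'}\,U_i,\qquad y_{j'}^{\,a_j}\,W_j^{\otimes a_{j'}},\qquad U_i^{\otimes a_j}\otimes W_j
\end{equation}
define holomorphic sections of tensor powers of $T^{1,0}N$ on all of $N$.
\end{lemma}

\begin{proof}
They are holomorphic in $(x,y)$, including along $y=0$. Their weights under the action are $1-1$, $\ -a_{j'}a_j+a_ja_{j'}$ and $-a_j+a_j$, so they depend only on $[x,y]$.
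\end{proof}

\subsection{A neighborhood of the exceptional locus}

The following identification is also used in \cite{So}. It is an instance of the classical theory of Grauert \cite{Gr} and Hironaka-Rossi \cite{HR}, and we include a direct proof.

\begin{lemma}\label{linear}
A neighborhood of $P$ in $X$ is biholomorphic to a neighborhood of $P$ in $N$, by a map which is the identity on $P$.
\end{lemma}

\begin{proof}
Let $\II$ be the ideal sheaf of $P$. For a coherent analytic sheaf $\FF$ defined near $P$, let $H^q(\FF)$ be the direct limit of its cohomology over the neighborhoods of $P$. Since $P$ is a fibre of the proper map $\pi$, this is a stalk of $R^q\pi_*\FF$. By the direct image theorem and the theorem on formal functions \cite[Chapter III]{BS}, it is a finitely generated module with completion $\varprojlim_d H^q(P,\FF/\II^d\FF)$. Hence
\begin{equation}\label{formal}
H^q(\FF)=0\quad\text{if}\quad H^q(P,\II^d\FF/\II^{d+1}\FF)=0\ \text{ for all } d\ge0 .
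\end{equation}
Here $\II^d/\II^{d+1}=\operatorname{Sym}^dN^*$ is a sum of line bundles of degree at least $d$. Recall that line bundles of nonnegative degree on $\PP^m$ have no higher cohomology, and that every line bundle has $H^1=0$ when $m\geq2$.

By (\ref{formal}), $H^2(\OO)=0$. The exponential sequence then gives a line bundle $L$ near $P$ with $L|_P=\OO_{\PP^m}(1)$. Again by (\ref{formal}),
$$H^1(\II\otimes L)=0,\qquad H^1(\II^2\otimes L^{-a_j})=0,$$
where for $m=1$ we use that $\sum a_j\le m$ forces $a_j=1$. The first vanishing extends the homogeneous coordinates of $P$ to sections $x_i$ of $L$. The second lifts the projection $N\to\OO_{\PP^m}(-a_j)$, which is a section of $(\II/\II^2)\otimes L^{-a_j}$, to a section $y_j$ of $\II\otimes L^{-a_j}$.

The map $p\mapsto[x(p),y(p)]\in N$ does not depend on the local frame of $L$ used to evaluate it. It is the identity on $P$ and induces the identity on the normal bundle. It is therefore biholomorphic near the compact set $P$.
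\end{proof}

After rescaling the fibres of $N$, we regard $B_1$ as a subset of $X$. We may assume that the sets $B_1$ belonging to different components of $E$ are disjoint.

\section{Contraction by Ricci flow}

We write $\Box=\partial_t-\Delta$, where $\Delta=\tr_{\omega(t)}\ddbar$. Constants $C$ are independent of $t$ and may change from line to line.

An ample class is a positive combination of very ample classes. So $\lim_{t\to T}[\omega(t)]$ contains a form $\theta=(\iota\circ\pi)^*\omega_Z$, where $\iota$ embeds $Y$ in a product $Z$ of projective spaces and $\omega_Z$ is K\"ahler. The form $\theta$ is semipositive on $X$, is positive on $X\setminus E$, and has a smooth potential near each $E_\alpha$. Let $\omega_t=\omega_0+\frac tT(\theta-\omega_0)$, and choose a volume form $\Theta$ with $\ddbar\log\Theta=\frac1T(\theta-\omega_0)$. Then $\omega(t)=\omega_t+\ddbar\varphi$, where
$$\dot\varphi=\log\frac{(\omega_t+\ddbar\varphi)^n}{\Theta},\qquad\varphi(0)=0 .$$
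The next proposition is standard (\cite{TZ}, \cite[Lemmas 2.1 and 2.2]{SW1}). We recall the argument, since $Y$ may be singular.

\begin{proposition}\label{standard}
As $t\to T$, $\varphi(t)$ converges pointwise to a bounded $\theta$-plurisubharmonic function $\varphi_T$ on $X$. The convergence is smooth on compact subsets of $X\setminus E$, and $\omega(T)=\theta+\ddbar\varphi_T$ is K\"ahler on $X\setminus E$.
\end{proposition}

\begin{proof}
We have $C^{-1}(T-t)^n\Theta\le\omega_t^n\le C\Theta$, and $\log(T-t)$ is integrable. The maximum principle therefore gives $|\varphi|\le C$. With $v=(T-t)\dot\varphi+\varphi+nt$, one computes
$$\Box(t\dot\varphi-\varphi-nt)=-\tr_\omega\omega_0\le0,\qquad \Box v=\tr_\omega\theta .$$
The first identity gives $\dot\varphi\le C$, so $\omega^n\le C\Theta$ and $v\le C$. The parabolic Schwarz lemma \cite{ST1} for the map $X\to Z$ states that $\Box\log\tr_\omega\theta\le A\tr_\omega\theta$ wherever $\tr_\omega\theta>0$, with $A>0$ depending only on $\omega_Z$. The maximum principle for $\log\tr_\omega\theta-Av$ now yields $\omega\ge C^{-1}\theta$.

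Thus $\omega(t)$ is uniformly equivalent to $\omega_0$ on compact subsets of $X\setminus E$. For a solution of (\ref{flow}), such an equivalence implies interior bounds on all derivatives \cite{ShW}. Finally, $\varphi-Ct$ is bounded and decreasing in $t$, and $\omega_t\to\theta$. Hence $\varphi_T$ exists and is $\theta$-plurisubharmonic, and the derivative bounds make the convergence smooth off $E$.
\end{proof}

We denote by $d_T$ the distance of the Riemannian manifold $(X\setminus E,g(T))$, so that only paths avoiding $E$ are allowed. In Sections \ref{sec:point} and \ref{sec:diam} we work near one component $P$, with the notation of Section 2.

\subsection{Estimates for holomorphic tensors}\label{sec:point}

\begin{proposition}\label{pointwise}
There is $C>0$ such that for all $t\in[0,T]$ and all $(x,y)$ with $0<\rho\le1$,
\begin{equation}\label{scale}
|x|\,|U_i|_{g(t)}\le C,\qquad \|y\|^{a_j}\,|W_j|_{g(t)}\le C,
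\end{equation}
\begin{equation}\label{radial}
|V|_{g(t)}\le C\rho^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{standard} it suffices to consider $t<T$. Let $\tau$ be a holomorphic section of a tensor power of $T^{1,0}N$, and let the Ricci endomorphism act on $\tau$ as a derivation. On $B_1$, the flow equation and the Bochner formula read
$$\partial_t|\tau|^2=-\langle\ric\cdot\tau,\tau\rangle,\qquad \Delta|\tau|^2=|\nabla\tau|^2-\langle\ric\cdot\tau,\tau\rangle .$$
Hence $\Box|\tau|^2=-|\nabla\tau|^2\le0$. By Proposition \ref{standard}, $|\tau|$ is bounded on $S_1\times[0,T)$. The maximum principle then bounds it on $B_1\times[0,T)$.

We apply this to the finitely many tensors (\ref{three}). The first family gives $|x|\,|U_i|\le C$. At a given point, choose $j'$ with $|y_{j'}|=\|y\|^{a_{j'}}$. The norm of the second tensor is then $(\|y\|^{a_j}|W_j|)^{a_{j'}}$, and (\ref{scale}) follows.

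Taking the largest term in each of the two sums in (\ref{euler}), we find at each point indices $i$ and $j$ with
$$|V|\le C|x|\,|U_i|,\qquad |V|\le C\|y\|^{a_j}|W_j| .$$
The bound for the third tensor gives
$$|V|^{a_j+1}\le C\rho^{a_j}\,|U_i|^{a_j}|W_j|\le C\rho^{a_j}.$$
Since $\rho\le 1$ and $a_j/(a_j+1)\ge1/2$, this proves (\ref{radial}).
\end{proof}

\subsection{Diameter estimates}\label{sec:diam}

\begin{proposition}\label{link}
$\diam_{d_T}S_r\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
By Proposition \ref{standard}, $\omega(T)=\ddbar\psi$ for a bounded plurisubharmonic function $\psi$ on a neighborhood of $P$. As $P$ is compact and connected, $\psi|_P$ is constant, and we take this constant to be $0$. Consider the bounded connected open set
$$D=\{(x,y)\in\CC^{m+1}\times\CC^l:\ \tfrac12<|x|<2,\ \tfrac12<\|y\|<2\}\supset\Lambda,$$
with its Euclidean metric, Lebesgue measure and complex Laplacian $\Delta_0$. For small $r>0$ we have $F_r(D)\subset B_{4r}\setminus P$, and $u_r=\psi\circ F_r$ is smooth on $D$ with $\ddbar u_r=F_r^*\omega(T)$. Since $F_r(x,y)=[rx,y]$, the estimate (\ref{scale}) gives
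\begin{equation}\label{lap}
0\le\Delta_0u_r=\sum_i r^2|U_i(rx,y)|_{g(T)}^2+\sum_j|W_j(rx,y)|_{g(T)}^2\le C
\end{equation}
on $D$, with $C$ independent of $r$.

\medskip
\noindent{\it Step 1.} We show that $\Delta_0u_r\to0$ in $L^1_{loc}(D)$. By upper semicontinuity, $\epsilon_r=\sup_{B_{4r}}\psi$ decreases to $0$ as $r\to0$. On the other hand, $s\mapsto\psi(F_s(x,y))$ is subharmonic and vanishes at $s=0$, so
$$0\le\int_0^{2\pi}u_r(e^{\sqrt{-1}\vartheta}x,y)\,d\vartheta .$$
These rotations of $x$ preserve $D$ and its measure, hence $\int_Du_r\ge0$. As $u_r\le\epsilon_r$, we obtain
$$\int_D|u_r|\le\int_D(2\epsilon_r-u_r)\le2\epsilon_r\operatorname{Vol}(D)\to0 .$$
Thus $\int\eta\,\Delta_0u_r=\int u_r\,\Delta_0\eta\to0$ for every $\eta\in C_c^\infty(D)$. The claim follows because $\Delta_0u_r\ge0$.

\medskip
\noindent{\it Step 2.} Fix $z_0\in\Lambda$ and set $f_r(z)=d_T(F_r(z),F_r(z_0))$ for $z\in D$. A distance function is $1$-Lipschitz, and the semipositive form $F_r^*\omega(T)$ is bounded by its trace. So $f_r$ is locally Lipschitz and
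$$|\nabla f_r|^2\le C\Delta_0u_r\quad\text{almost everywhere on } D.$$
By (\ref{lap}) the gradients are uniformly bounded, and $f_r(z_0)=0$. By the Arzel\`a-Ascoli theorem, every sequence $r\to0$ has a subsequence along which $f_r$ converges locally uniformly. By Step 1 the limit has zero distributional gradient, so it vanishes identically. Hence $f_r\to0$ uniformly on the compact set $\Lambda$, and the proposition follows from (\ref{Lambda}).
\end{proof}

\begin{corollary}\label{tube}
For every $\epsilon>0$ there are $r\in(0,1)$ and $t_0<T$ such that
$$\diam_{d_T}(B_r\setminus P)\le\epsilon,\qquad \diam_{d_t}B_r\le\epsilon\quad\text{for } t\in[t_0,T).$$
\end{corollary}

\begin{proof}
Every point of $B_r\setminus P$ lies on a ray $s\mapsto F_s(z)$, $0<s\le r$, with $z\in\Lambda$. This ray avoids $E$ and ends on $S_r$, and the $(1,0)$-part of its velocity is $V/s$. By (\ref{radial}), its $g(t)$-length is at most $C\int_0^rs^{-1/2}ds=2Cr^{1/2}$ for all $t\in[0,T]$. Fix $r$ so small that this bound and $\diam_{d_T}S_r$ are both less than $\epsilon/5$. The first assertion follows.

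Cover $S_r$ by finitely many coordinate balls, centered on $S_r$ and relatively compact in $X\setminus E$, each of intrinsic $g(T)$-diameter less than $\epsilon/5$. Join every pair of centers by a path in $X\setminus E$ of $g(T)$-length less than $\epsilon/5$. These balls and paths lie in a compact subset of $X\setminus E$, so the same bounds hold for $g(t)$ when $t$ is close to $T$. For such $t$ we get $\diam_{d_t}S_r\le3\epsilon/5$, and the rays give $\diam_{d_t}(B_r\setminus P)\le\epsilon$. This suffices, since $B_r\setminus P$ is dense in $B_r$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (1) is contained in Proposition \ref{standard}. We now write $B^\alpha_r$ for the tubes around $E_\alpha$.

\medskip
\noindent{\it Proof of (2).} Let $\hat Y$ be the completion of $(X\setminus E,d_T)$. It is a length space, being the completion of one. By Corollary \ref{tube}, the nested sets $B^\alpha_r\setminus E_\alpha$ shrink to a single point $\hat o_\alpha\in\hat Y$ as $r\to0$. Define $\Phi:Y\to\hat Y$ by $\Phi(o_\alpha)=\hat o_\alpha$ and $\Phi=\pi^{-1}$ elsewhere. Each $\pi(B_r^\alpha)$ is a neighborhood of $o_\alpha$, so $\Phi$ is continuous. Its image is compact and dense, so $\Phi$ is surjective.

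Given $p\ne p'$ in $Y$, choose a function $h$ on $Y$ which is constant near each $o_\alpha$, smooth elsewhere, and satisfies $h(p)\neq h(p')$. The differential of $h\circ\pi$ has compact support in $X\setminus E$, so $h\circ\pi$ is Lipschitz for $d_T$. By continuity,
$$0<|h(p)-h(p')|\le C_h\,d_T(\Phi(p),\Phi(p')).$$
Thus $\Phi$ is a continuous bijection from a compact space to a metric space, and hence a homeomorphism. We use it to identify $\hat Y$ with $(Y,d_T)$.

\medskip
\noindent{\it Proof of (3).} Given $\epsilon>0$, choose a tube $B^\alpha$ around each $E_\alpha$ as in Corollary \ref{tube}. Let $K\subset X\setminus E$ be the closure of $X\setminus\bigcup_\alpha B^\alpha$. Take $t$ so close to $T$ that the corollary applies to every tube, and that the $g(t)$-length and the $g(T)$-length of any curve in $K$ agree up to a factor $1+\epsilon$.

Let $\gamma$ be a path in $X$ joining $p,p'\in X\setminus E$. If $B^\alpha$ is the first tube that $\gamma$ meets, delete the part of $\gamma$ between its first and last visits to $B^\alpha$. Repeat this with the rest of the path and the other tubes. At most $k$ parts are deleted, each has both endpoints in a single $B^\alpha\setminus E_\alpha$, and the remaining arcs lie in $K$. Taking the infimum over $\gamma$, we get
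$$d_T(p,p')\le(1+\epsilon)\,d_t(p,p')+k\epsilon .$$
The same procedure for paths in $X\setminus E$, with the two metrics exchanged, gives
$$d_t(p,p')\le(1+\epsilon)\,d_T(p,p')+k\epsilon .$$
Since $X\setminus E$ is dense in $X$, we conclude that
$$\sup_{p,p'\in X}\big|d_t(p,p')-d_T(\pi(p),\pi(p'))\big|\le\big(\diam(Y,d_T)+k\big)\,\epsilon .$$
So the distortion of the surjective map $\pi:(X,d_t)\to(Y,d_T)$ tends to $0$ as $t\to T$. This proves the Gromov-Hausdorff convergence. \qed

\begin{thebibliography}{ShW}

\bibitem[BS]{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem[Gu]{Gu} B. Guo, \emph{K\"ahler-Ricci flow on blowups along submanifolds}, arXiv:1809.03654.

\bibitem[H]{H} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

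\bibitem[HR]{HR} H. Hironaka and H. Rossi, \emph{On the equivalence of imbeddings of exceptional complex spaces}, Math. Ann. 156 (1964), 313--333.

\bibitem[JS1]{JS1} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow I}, arXiv:2609.39620.

\bibitem[JS2]{JS2} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow II}, arXiv:2610.22941.

\bibitem[Li]{Li} Yang Li, \emph{On collapsing Calabi-Yau fibrations}, arXiv:1706.10250.

\bibitem[LZ]{LZ} Yu Li and J. Zhang, \emph{Gromov-Hausdorff limits of noncollapsed K\"ahler-Ricci flows and the geometry of Ricci shrinkers}, arXiv:2607.25644.

\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Sh]{Sh} X. S. Shen, \emph{The K\"ahler-Ricci flow, holomorphic vector fields and Fano bundles}, arXiv:2004.00042.

\bibitem[ShW]{ShW} M. Sherman and B. Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501.

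\bibitem[So]{So} J. Song, \emph{Ricci flow and birational surgery}, arXiv:1304.2607.

\bibitem[ST1]{ST1} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007), 609--653.

\bibitem[ST2]{ST2} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem[SW1]{SW1} J. Song and B. Weinkove, \emph{Contracting exceptional divisors by the K\"ahler-Ricci flow}, Duke Math. J. 162 (2013), 367--415; arXiv:1003.0718.

\bibitem[SW2]{SW2} J. Song and B. Weinkove, \emph{Contracting exceptional divisors by the K\"ahler-Ricci flow II}, Proc. Lond. Math. Soc. 108 (2014), 1529--1561; arXiv:1102.1759.

\bibitem[SY]{SY} J. Song and Y. Yuan, \emph{Metric flips with Calabi ansatz}, Geom. Funct. Anal. 22 (2012), 240--265.

\bibitem[TZ]{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

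\bibitem[Ts]{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

\bibitem[ZZ]{ZZ} Lei Zhang and Zhenlei Zhang, \emph{Finite time noncollapsing K\"ahler-Ricci flow: Gaussian type heat kernel, Gromov-Hausdorff limits}, arXiv:2610.21824.

\end{thebibliography}

\end{document}
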